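\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{\sf E}
\DeclareMathOperator{\PP}{\sf P}

\begin{document}

\title{\bf\large THE BEST CONSTANT IN THE MARCINKIEWICZ--ZYGMUND INEQUALITY FOR $3\leqslant p\leqslant 10$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least constant $B_p$ in the inequality $\E|\sum X_j|^p\leqslant B_p\E(\sum X_j^2)^{p/2}$ for independent centered random variables, with no assumption of symmetry. Using a reduction to two-point distributions and new estimates of characteristic functions, we prove that for every real $p\in[3,10]$ the constant $B_p$ is the $p$-th absolute moment of the standard normal law. Thus the factor $2^p$ produced by symmetrization can be dropped. The exponent $10$ is a sharp threshold: for every $p>10$ the constant is strictly larger than the Gaussian moment.
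\end{abstract}

Our starting point is Tyurin's work \cite{T} on the Lyapunov theorem. His method is to reduce an extremal problem by convexity to laws with very few atoms, to prove an explicit inequality for such laws, and to pass to sums by means of a bias transformation and characteristic functions. We apply it to a moment problem that is not considered in \cite{T}. The problem is solved here for $3\leqslant p\leqslant10$. We do not settle the range $2<p<3$, and for $p>10$ we prove that the Gaussian value is wrong without finding the right one.

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent real random variables (r.v.) with zero means and finite moments of order $p\geqslant2$. Put
$$
S:=\sum_{j=1}^nX_j,\qquad Q:=\sum_{j=1}^nX_j^2,\qquad
\gamma_p:=\E|Z|^p=\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Bigl(\frac{p+1}2\Bigr),
$$
where $Z$ is standard normal. By the theorem of Marcinkiewicz and Zygmund \cite{MZ}, there is a least constant $B_p$, depending on $p$ only, such that
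\begin{equation}\label{mz}
\E|S|^p\leqslant B_p\E Q^{p/2}.
\end{equation}
The central limit theorem for random signs gives $B_p\geqslant\gamma_p$.

For symmetric summands (\ref{mz}) is equivalent to the Khintchine inequality. The best constant is then $\gamma_p$, as was proved by Whittle \cite{Wh} for $p\geqslant3$ and by Haagerup \cite{Ha} for $2<p<3$; see also Ferger \cite{Fe}. For general summands, symmetrization gives $B_p\leqslant2^p\gamma_p$, and Burkholder's martingale inequality \cite{Bu} gives $B_p\leqslant(p-1)^p$. The equalities $B_2=1$ and $B_4=3$ follow by expanding the power. We have not found the value of $B_p$ in the literature for any $p>2$ that is not an even integer.

Much attention has also been paid to the two weaker inequalities
\begin{equation}\label{weak}
\E|S|^p\leqslant C_p\Bigl(\sum_j(\E|X_j|^p)^{2/p}\Bigr)^{p/2},\qquad
\E|S|^p\leqslant C_p\,n^{p/2-1}\sum_j\E|X_j|^p .
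\end{equation}
Whittle \cite{Wh} obtained the first with $C_p=2^p\gamma_p$, and Ren and Liang \cite{RL} studied the second. Rio's martingale inequality \cite{Ri} yields both with $C_p=(p-1)^{p/2}$.

The related Rosenthal inequality bounds $\E|S|^p$ in terms of $\sum\E X_j^2$ and $\sum\E|X_j|^p$. Pinelis \cite{Pi} showed that for $p\geqslant5$ its extremal law is the centered Poisson one. So asymmetry changes the answer to that problem for every $p\geqslant5$.

We show that in (\ref{mz}) asymmetry has no effect for $3\leqslant p\leqslant10$, and that it has an effect for every larger $p$. For example, the bounds above give $B_3\leqslant8$, whereas $B_3=2\sqrt{2/\pi}=1.595\ldots$ We also obtain the best constants in (\ref{weak}) in the same range, including the case of summands with values in a Hilbert space.

Besides the method of \cite{T}, several known devices are used. The linear case of the convexity reduction, which is the one we need, goes back to Hoeffding \cite{Ho}. Absolute moments are expressed through characteristic functions as in von Bahr \cite{vB}. The comparison of a sign with a normal r.v. on functions with nonnegative fourth derivative comes from Whittle \cite{Wh} and Eaton \cite{Ea}. Bounding a product of cosines by a weighted mean of their powers is Haagerup's idea \cite{Ha}.

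\section{Main notions and results}

Throughout, $X_1,\ldots,X_n$ are independent and centered. All auxiliary r.v. are independent of them and of one another. With standard normal $Z_1,\ldots,Z_n$ we set $\widetilde S:=\sum Z_jX_j$, so that
$$
\E|\widetilde S|^p=\gamma_p\E Q^{p/2},\qquad \E\cos(t\widetilde S)=\E e^{-t^2Q/2}.
$$

We join $S$ to $\widetilde S$ by two paths. For $t\in[0,1]$ let $S(t):=\sum\varepsilon_j(t)X_j$, where $\varepsilon_j(t)=\pm1$ has mean $t$. For $s\in[0,1]$ let $\widehat S(s):=\sum\zeta_j(s)X_j$, where $\zeta_j(s)$ is standard normal with probability $s$ and is a symmetric sign otherwise. In distribution,
$$
S(1)=S,\qquad S(0)=\widehat S(0),\qquad \widehat S(1)=\widetilde S.
$$
Subscripts, as in $S_{jk}(t)$ or $\widehat S_j(s)$, indicate omitted summands.

Let $V$ and $V'$ have the density $\frac32(1-|x|)_+^2$, and let $W$ have the density
$$
2\E(Z-|x|)_+^3-(1-|x|)_+^3,\qquad x\in\mathbb R
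$$
(see Lemma \ref{LW}). In the following identity they play, in orders three and four, the part that the zero bias transformation of \cite{GR} plays in \cite{T}.

\begin{theorem}\label{Tid}
If the $X_j$ are bounded and $f\in C^6(\mathbb R)$ is even, then
\begin{multline*}
\E f(S)-\E f(\widetilde S)=\frac1{36}\sum_{j\ne k}\int_0^1(1-t)\E X_j^3X_k^3f^{(6)}\bigl(S_{jk}(t)+VX_j+V'X_k\bigr)dt\\
-\frac1{12}\sum_j\int_0^1\E X_j^4f^{(4)}\bigl(\widehat S_j(s)+WX_j\bigr)ds.
\end{multline*}
\end{theorem}

Here and below $\sum_{j\ne k}$ runs over ordered pairs when both indices vary. The next estimate contains no third moments, although no symmetry is assumed.

\begin{theorem}\label{Tcf}
For every $t\in\mathbb R$,
$$
\bigl|\E\cos(tS)-\E e^{-t^2Q/2}\bigr|\leqslant\frac{t^4}{12}\sum_j\E X_j^4 ,
$$
provided that the fourth moments are finite.
\end{theorem}

Define $f_0(x):=\cos x$ and $f_m(x):=\int_0^xf_{m-1}(y)dy$. Thus
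$$
f_2=1-\cos x,\quad f_3=x-\sin x,\quad f_4=\frac{x^2}2-f_2,\quad f_6=\frac{x^4}{24}-f_4 .
$$
For even $m\geqslant4$ the function $f_m$ is even and nonnegative. It has order $x^m$ at zero and order $x^{m-2}$ at infinity. A change of variable therefore gives
\begin{equation}\label{rep}
|x|^p=\kappa_p\int_0^\infty f_m(tx)\frac{dt}{t^{p+1}},\qquad m-2<p<m,
\end{equation}
with a constant $\kappa_p>0$.

\begin{theorem}\label{Tf}
If the $X_j$ are bounded, then $\E f_m(S)\leqslant\E f_m(\widetilde S)$ for $m=6$ and $m=10$.
\end{theorem}

These statements lead to our main result.

\begin{theorem}\label{Tmain}
For every $p\in[3,10]$ we have $B_p=\gamma_p$.
\end{theorem}

\begin{corollary}\label{C}
Let $3\leqslant p\leqslant10$, and let the $X_j$ take values in a separable Hilbert space. Then
$$
\E\|S\|^p\leqslant\gamma_p\E\Bigl(\sum_j\|X_j\|^2\Bigr)^{p/2},
$$
and both inequalities $(\ref{weak})$, with norms in place of absolute values, hold with $C_p=\gamma_p$. The constant is optimal in all three.
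\end{corollary}

The range in Theorem \ref{Tmain} cannot be extended to the right.

\begin{theorem}\label{Tsharp}
Let $p>6$ and $X_j=\xi_j/\sqrt n$, where the $\xi_j$ are independent copies of a two-valued r.v. $\xi$ with zero mean and unit variance. Then
$$
\lim_{n\to\infty}n\bigl(\E|S|^p-\gamma_p\E Q^{p/2}\bigr)=\frac{p(p-2)\gamma_p}{72}\Bigl((p-10)(\E\xi^3)^2-6\Bigr).
$$
Consequently, $B_p>\gamma_p$ for every $p>10$.
\end{theorem}

\section{Proofs}

We use the following case of \cite[Theorem 1]{T}. On the set of finitely supported probability laws on $\mathbb R$ with zero mean, a quasiconvex functional (in particular, a linear one) has the same supremum as on the subset of laws with at most two atoms.

\begin{lemma}\label{Lred}
Let $F$ be continuous on $\mathbb R^n$ with $|F(x)|\leqslant C(1+\sum|x_j|^p)$. If $\E F(X_1,\ldots,X_n)\leqslant0$ whenever each $X_j$ takes at most two values, then the same is true whenever all $\E|X_j|^p$ are finite.
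\end{lemma}

{\bf Proof.} The expectation is linear in the law of each $X_j$. Applying the quoted theorem to one coordinate after another, we obtain the claim for simple r.v. A general $X_j$ is the $L_p$ limit of its conditional expectations with respect to finite subalgebras of $\sigma(X_j)$. These are simple, centered and independent, and uniform integrability completes the proof. $\square$

\medskip
Zero summands can be discarded. Up to sign, a nonzero centered two-valued r.v. $X$ takes the values $\ell(1+\eta)$ and $-\ell(1-\eta)$ with probabilities $(1-\eta)/2$ and $(1+\eta)/2$, where $\ell>0$ and $0\leqslant\eta<1$. With $\theta:=1-\eta^2$ we have
\begin{equation}\label{two}
\sigma^2:=\E X^2=\theta\ell^2,\quad \E X^4=\sigma^2\ell^2(1+3\eta^2),\quad |\E e^{itX}|^2=1-\theta\sin^2(\ell t).
\end{equation}

\begin{lemma}\label{LW}
The function defining $W$ is a probability density, and $\E h(W)\geqslant\E h(V)$ for every convex $h$.
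\end{lemma}

{\bf Proof.} For $m=3,4$ the function $x\mapsto\|(Z-x)_+\|_m$ is convex. Its logarithmic derivative at zero is $-\E Z_+^{m-1}/\E Z_+^m>-3/4$. Hence
$$
\E(Z-x)_+^m\geqslant(1-3x/4)^m\E Z_+^m,\qquad 0\leqslant x\leqslant1.
$$
Since $\E Z_+^3>1/2$, the case $m=3$ shows that the function is nonnegative. Its integral over $\{|w|>x\}$ is $\E(Z-x)_+^4-\frac12(1-x)_+^4$, which equals one at $x=0$. As $\E Z_+^4=3/2$ and $(1-3x/4)^4\geqslant(1-x)^3$, this integral is at least $(1-x)_+^3=\PP(|V|>x)$. Finally, $V$ and $W$ are symmetric, and $h(x)+h(-x)$ is nondecreasing for $x\geqslant0$. $\square$

\medskip
{\bf Proof of Theorem \ref{Tid}.} For any $f\in C^4(\mathbb R)$ (of polynomial growth together with its derivatives in the second line), Taylor's formula with integral remainder gives
\begin{gather}
\frac{f(z+x)-f(z-x)}2=xf'(z)+\frac{x^3}6\E f'''(z+xV),\label{kV}\\
\E f(z+xZ)-\frac{f(z+x)+f(z-x)}2=\frac{x^4}{12}\E f^{(4)}(z+xW).\label{kW}
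\end{gather}
This growth condition is understood for all test functions in the paper, and it makes every expectation finite.

Give each summand of $S(t)$ its own parameter $t_j$. The expectation of $f$ is then affine in each $t_j$. By (\ref{kV}) and $\E X_j=0$, the function $F(t):=\E f(S(t))$ satisfies
\begin{gather*}
F'(t)=\frac16\sum_j\E X_j^3f'''(S_j(t)+VX_j),\\
F''(t)=\frac1{36}\sum_{j\ne k}\E X_j^3X_k^3f^{(6)}(S_{jk}(t)+VX_j+V'X_k).
\end{gather*}
Since $f'''$ is odd and $S_j(0)+Vx$ is symmetric, $F'(0)=0$. Therefore $F(1)-F(0)=\int_0^1(1-t)F''(t)dt$. In the same way (\ref{kW}) gives, for $f$ not necessarily even,
\begin{equation}\label{ds}
\frac d{ds}\E f(\widehat S(s))=\frac1{12}\sum_j\E X_j^4f^{(4)}(\widehat S_j(s)+WX_j).
\end{equation}
It remains to integrate (\ref{ds}) and subtract. $\square$

\begin{lemma}\label{Lprod}
Let $z_k=c_k+ia_k$ be complex numbers with $|z_k|\leqslant1-\delta_k$ and $a_k^2\leqslant2\delta_ke_k$, where $\delta_k,e_k\geqslant0$. Then
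$$
\Bigl|{\rm Re}\prod_kz_k-\prod_kc_k\Bigr|\leqslant\sum_ke_k\Bigl(1-\prod_{j\ne k}(1-\delta_j)\Bigr).
$$
\end{lemma}

{\bf Proof.} The function ${\rm Re}\prod(c_k+ita_k)$ has zero derivative at $t=0$. We bound its second derivative on $[0,1]$ using $|a_ja_k|\leqslant\delta_je_k+\delta_ke_j$. This shows that the left-hand side is at most
$$
\sum_ke_k\sum_{j\ne k}\delta_j\prod_{l\ne j,k}(1-\delta_l).
$$
Consider independent events with probabilities $\delta_j$, $j\ne k$. The inner sum is the probability that exactly one of them occurs, so it does not exceed the probability that at least one occurs. $\square$

\medskip
{\bf Proof of Theorem \ref{Tcf}.} By scaling we may take $t=1$. By Lemma \ref{Lred}, applied to each sign of the difference, the summands may be assumed two-valued. For one summand $X$ put
$$
\varphi:=\E e^{iX}=c-ia,\quad a=\E f_3(X),\quad g:=\E e^{-X^2/2},\quad \mu:=\E X^4/12.
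$$
Formula (\ref{kW}) gives $|e^{-x^2/2}-\cos x|\leqslant x^4/12$, whence $|g-c|\leqslant\mu$.

The function $\psi(x):=f_3(x)/x=\int_0^1(1-\cos vx)dv$ is even, and $|\psi'(x)|\leqslant\min\{|x|/3,1/2\}$. In the notation of (\ref{two}) this yields
\begin{equation}\label{a}
|a|=\frac{\sigma^2}{2\ell}\bigl|\psi(\ell+\ell\eta)-\psi(\ell-\ell\eta)\bigr|\leqslant\sigma^2\eta\min\{\ell/3,1/2\}.
\end{equation}
We distinguish two kinds of summands.

A. $\ell>2\pi/3$. By (\ref{two}) and (\ref{a}),
$$
\frac{|a|}\mu\leqslant\frac{6\eta}{\ell^2(1+3\eta^2)}\leqslant\frac{\sqrt3}{\ell^2}<0.4.
$$
For $|x|\geqslant2\pi/3$ we have $|e^{-x^2/2}-\cos x|\leqslant1.12\leqslant0.7\,x^4/12$. The atom of larger modulus lies in this region and contributes at least half of $\E X^4$. So $|g-c|\leqslant0.85\mu$, and hence $|\varphi-g|\leqslant\mu$.

B. $\ell\leqslant2\pi/3$. We claim that
\begin{equation}\label{claim}
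a^2\leqslant2\delta\mu,\qquad\text{where }\ \delta:=1-\max\{|\varphi|,g\}.
\end{equation}
Treating $\ell\leqslant\pi/3$ and $\ell\geqslant\pi/3$ separately, we see that $\sin\ell\geqslant\sqrt3\min\{\ell/3,1/2\}$. Since $1+3\eta^2\geqslant4\eta^2$, relations (\ref{two}) and (\ref{a}) give
$$
2\mu(1-|\varphi|)\geqslant\mu(1-|\varphi|^2)\geqslant\tfrac13\sigma^4\eta^2\sin^2\ell\geqslant a^2.
$$
Next, $f_3(x)^2\leqslant x^4(1-e^{-x^2/2})/6$ for all $x$. For $0\leqslant x\leqslant2$ this follows from $f_3\leqslant x^3/6$ and $x^2/6\leqslant1-e^{-x^2/2}$. For $x\geqslant2$ it follows from $f_3\leqslant x^2/\pi$, which is the inequality $\sin y\geqslant y-y^2/\pi$ at $y=\pi-x\leqslant\pi-2$. The Cauchy--Schwarz inequality now gives $a^2\leqslant2\mu(1-g)$, and (\ref{claim}) is proved.

All factors in $\prod\varphi_k$ have modulus at most one. Replacing $\varphi_k$ by $g_k$ for a summand of kind A thus changes the product by at most $\mu_k$. After these replacements the two products under comparison have a common factor in $(0,1]$, so only summands of kind B need be considered. For them telescoping gives
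$$
\Bigl|\prod_kg_k-\prod_kc_k\Bigr|\leqslant\sum_k\mu_k\prod_{j\ne k}(1-\delta_j).
$$
Adding the bound of Lemma \ref{Lprod} with $e_k=\mu_k$, we obtain $\sum\mu_k$. $\square$

\begin{lemma}\label{Lcrit}
Let $f\in C^6(\mathbb R)$ be even and let $h:=f^{(4)}$ be convex. Suppose that for all $n\geqslant0$, all bounded $X_1,\ldots,X_n$ and every bounded symmetric r.v. $X_0$ independent of them,
\begin{equation}\label{K}
\sum_{j=1}^n\int_0^12(1-t)\E X_j^2h''(X_0+S_j(t)+VX_j)dt\leqslant6\int_0^1\E h(X_0+\widehat S(s))ds.
\end{equation}
Then $\E f(S)\leqslant\E f(\widetilde S)$ for all bounded summands.
\end{lemma}

{\bf Proof.} In Theorem \ref{Tid} we have $f^{(6)}\geqslant0$ and $X_j^3X_k^3\leqslant(X_j^2X_k^4+X_j^4X_k^2)/2$. By symmetry in $j,k$, the first sum does not decrease if $X_j^3X_k^3$ is replaced by $X_j^2X_k^4$. By Lemma \ref{LW}, the second sum does not increase if $W$ is replaced by $V'$. Now fix $k$ and condition on $X_k=y$. Apply (\ref{K}) to the remaining summands with $X_0=yV'$, multiply by $y^4/72$, and then average over $y$ and sum over $k$. $\square$

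\medskip
We shall need two inequalities for $x\geqslant0$:
\begin{equation}\label{el}
xf_{m-1}\leqslant mf_m\quad(m\geqslant3),\qquad (m-2)f_m\leqslant xf_{m-1}\quad(m\geqslant5).
\end{equation}
For the least $m$, each of them says that $x-3\sin x/(2+\cos x)\geqslant0$. This is true because the derivative is $(1-\cos x)^2/(2+\cos x)^2$. Larger $m$ follow by integration.

\begin{lemma}\label{Lphase}
For bounded summands,
$$
\int_0^12(1-t)\bigl|\E\cos S(t)-\E\cos S(0)\bigr|dt\leqslant\sum_k\E f_4(X_k).
$$
\end{lemma}

{\bf Proof.} For one summand put $d:=\E f_2(X)$, $a:=\E f_3(X)$ and $b:=\E f_4(X)$. Its factor in $\E e^{iS(t)}$ is $1-d-ita$, and $\E X^2=2(d+b)$. From $|f_3|\leqslant|x|^3/6$ and (\ref{el}) we get $f_3^2\leqslant\frac23x^2f_4$, so
$$
a^2\leqslant\tfrac43(d+b)b.
$$
Also $|x/2|\geqslant\arcsin v\geqslant v+v^3/6$ for $v=|\sin(x/2)|$. Hence $f_4\geqslant f_2^2/6$ and $b\geqslant d^2/6$.

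If $d\leqslant5b$, then $|a|\leqslant3b$. Deleting the imaginary part of such a factor changes the product by at most $3tb$.

If $d>5b$, then $d<6/5$ and $a^2\leqslant1.6\,db\leqslant0.32\,d^2$. Consequently,
$$
|1-d-ita|^2\leqslant1-2d+1.32\,d^2\leqslant(1-d/5)^2.
$$
Lemma \ref{Lprod} applies to these factors with $\delta=d/5$ and $e=4t^2b$, so each contributes at most $4t^2b$.

The integrals of $3t$ and $4t^2$ against $2(1-t)dt$ are $1$ and $2/3$, which proves the lemma. $\square$

\medskip
{\bf Proof of Theorem \ref{Tf}.} The sums $S$ and $\widetilde S$ have equal variances, and $\E\widetilde S^4-\E S^4=2\sum\E X_j^4$. So the case $m=6$ follows from Theorem \ref{Tcf}.

For $m=10$ we verify (\ref{K}) with $h=f_6$ and $h''=f_4$. Since $h^{(4)}=f_2\geqslant0$, formula (\ref{ds}) shows that the right-hand side of (\ref{K}) is at least $6\E f_6(T)$, where $T:=X_0+S(0)$. In the rest of this proof indices run over $0,\ldots,n$. Put
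\begin{gather*}
d_k:=\E f_2(X_k),\qquad b_k:=\E f_4(X_k),\qquad u_k:=d_k+b_k=\tfrac12\E X_k^2,\\
P:=\prod_k(1-d_k),\qquad P_j:=\prod_{k\ne j}(1-d_k),\qquad G_j:=\sum_{k\ne j}d_k-1+P_j.
\end{gather*}
Since $d_k\in[0,2]$, telescoping gives $G_j\geqslant0$. Expanding $\E T^4$, we find
\begin{equation}\label{f6}
\E f_6(T)=\sum_k\E f_6(X_k)+\sum_{j<k}u_ju_k-\sum_kd_k+1-P.
\end{equation}

For $j\geqslant1$ let $J_j(t)$ be the expectation on the left-hand side of (\ref{K}). Set $P_j(t):=\E\cos(X_0+S_j(t))$, so that $P_j(0)=P_j$. If $R$ is centered and $Y$ is symmetric and independent of $R$, then
$$
\E f_4(R+Y)=\E f_4(R)+\E f_2(R)\E f_2(Y)+\E f_4(Y).
$$
Moreover, $x^2\E f_m(Vx)=6f_{m+3}(x)/x$ for $m=2,4$, by (\ref{kV}). Therefore
$$
J_j(t)=2u_j\Bigl(\sum_{k\ne j}u_k-1+P_j(t)\Bigr)+w_j(1-P_j(t))+6\E\frac{f_7(X_j)}{X_j},
$$
where $w_j:=6\E\bigl(f_5(X_j)/X_j\bigr)$. By (\ref{el}) we have $b_j\leqslant w_j\leqslant2b_j$, and the last term is at most $6\E f_6(X_j)$. In particular, the coefficient $2u_j-w_j$ of $P_j(t)$ lies in $[0,u_j+d_j]$, and
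\begin{align*}
J_j(0)&\leqslant2u_j\sum_{k\ne j}b_k+2u_jG_j+2b_j(1-P_j)+6\E f_6(X_j)\\
&=2\sum_{k\ne j}(u_jb_k+b_jd_k)+2d_jG_j+6\E f_6(X_j).
\end{align*}
The law of $X_0$ is unchanged by a random sign, so Lemma \ref{Lphase} applies to $P_j(t)$. It gives
$$
\int_0^12(1-t)J_j(t)dt\leqslant\sum_{k\ne j}\bigl((3u_j+d_j)b_k+2b_jd_k\bigr)+2d_jG_j+6\E f_6(X_j).
$$
The right-hand side is also nonnegative for $j=0$, so we may sum it over $j=0,\ldots,n$. The resulting double sum equals
$$
3\sum_{j\ne k}(u_j+d_j)b_k=6\sum_{j<k}(u_ju_k-d_jd_k).
$$
Comparing with (\ref{f6}), we see that $6\E f_6(T)$ exceeds the left-hand side of (\ref{K}) by at least $2H$, where
$$
H:=\sum_{j<k}d_jd_k-2\sum_jd_j+3-3P-\sum_jd_jP_j .
$$
This polynomial is affine in each $d_j\in[0,2]$, so its minimum is attained at a vertex of the cube. Suppose that $\nu$ coordinates equal $2$ and the others vanish. Then $H=2\nu(\nu-2)$ for even $\nu$, and $H=2(\nu-1)(\nu-3)$ for odd $\nu$. Thus $H\geqslant0$. $\square$

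\medskip
The next lemma covers the interval $6<p<8$.

\begin{lemma}\label{Lpow}
Inequality $(\ref{K})$ holds for $h(x)=|x|^r$ when $2<r<4$.
\end{lemma}

{\bf Proof.} Write $r=2+2\alpha$ and $v_k:=\E X_k^2$. By homogeneity assume that $v_0+\ldots+v_n=1$. Put
$$
M:=\int_0^1\E|X_0+\widehat S(s)|^rds,\quad A:=\sum_{j\geqslant1}\E|X_j|^r,\quad L:=\sum_{j\geqslant1}v_j(1-v_j)^\alpha.
$$
For centered $R$ we have $\E|R+x|^{2\alpha}\leqslant(\E R^2)^\alpha+|x|^{2\alpha}$. Since $r(r-1)\E|V|^{2\alpha}=6/(r+1)$, it suffices to prove that
\begin{equation}\label{goal}
r(r-1)L+\frac{6A}{r+1}\leqslant6M.
\end{equation}
The $r$-th absolute moment is superadditive for independent symmetric summands. Hence
\begin{equation}\label{MA}
M\geqslant(1+\gamma_r)A/2.
\end{equation}

For a second lower bound, fix a frequency $\tau$ and put $u_k:=\tau^2v_k/2$. Let $c_k$ be the value at $\tau$ of the characteristic function of the $k$-th summand of $X_0+\widehat S(s)$. For $k\geqslant1$,
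$$
c_k\geqslant(1-s)\max\{1-u_k,-1\}+se^{-u_k}.
$$
This means that $e^{-u_k}-c_k\leqslant(1-s)\omega(u_k)$, where $\omega(u):=e^{-u}-1+u-(u-2)_+\geqslant0$. For $k=0$ the same holds with $s=0$. Replace each $c_k$ by $\max\{c_k,e^{-u_k}\}$, one at a time. This gives
$$
\prod_kc_k\geqslant e^{-\tau^2/2}-\omega(u_0)-(1-s)\sum_{k\geqslant1}\omega(u_k).
$$
Furthermore,
$$
\frac{\int_0^\infty\omega(u)u^{-2-\alpha}du}{\int_0^\infty(e^{-u}-1+u)u^{-2-\alpha}du}
=1-\frac{2^{-\alpha}(1-\alpha)}{\Gamma(2-\alpha)}\leqslant1-(1-\alpha)^2=:2\lambda\leqslant1.
$$
Using (\ref{rep}) with $m=4$ and then integrating over $s$, we obtain
$$
M\geqslant\gamma_r\Bigl(1-v_0-\lambda\sum_{k\geqslant1}v_k^{1+\alpha}\Bigr)=\gamma_r\sum_{k\geqslant1}v_k(1-\lambda v_k^\alpha).
$$
By concavity, $v^\alpha\leqslant4^{-\alpha}(1-\alpha+4\alpha v)$. Since $\lambda\leqslant\alpha e^{-\alpha/2}$, we also have
$$
\lambda(1-\alpha)4^{-\alpha}\leqslant\frac1{e(3/2+\ln4)}<0.13,\qquad
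4^{1-\alpha}\lambda\leqslant\frac4{e(1/2+\ln4)}<0.87.
$$
So $1-\lambda v^\alpha\geqslant0.87(1-\alpha v)\geqslant0.87(1-v)^\alpha$ on $[0,1]$, and
\begin{equation}\label{ML}
M\geqslant0.87\,\gamma_rL.
\end{equation}
In view of (\ref{MA}), (\ref{ML}) and $\gamma_r=(r-1)\gamma_{r-2}$, inequality (\ref{goal}) will follow from
\begin{equation}\label{num}
\frac r{0.87\,\gamma_{r-2}}+\frac{12}{(r+1)\bigl(1+(r-1)\gamma_{r-2}\bigr)}\leqslant6.
\end{equation}

The function $\ln\gamma_x$ is convex, with $\gamma_0=\gamma_2=1$ and $\gamma_1=\sqrt{2/\pi}$. Its derivatives at $0,1,2$ are
$$
-\frac{\mathbf C+\ln2}2=-0.6351\ldots,\quad\frac{\ln2-\mathbf C}2=0.0579\ldots,\quad\frac{2-\mathbf C-\ln2}2=0.3648\ldots,
$$
where $\mathbf C$ is Euler's constant. The tangent at $0$ (for $x\leqslant0.4$) and the tangent at $1$ (for $x\geqslant0.4$) show that $\gamma_x\geqslant0.77$ for all $x\geqslant0$.

With $0.77$ in place of $\gamma_{r-2}$, the left-hand side of (\ref{num}) is convex in $r$. It is less than $5.25$ at $r=2$ and less than $5.97$ at $r=10/3$. This proves (\ref{num}) for $r\leqslant10/3$. For $r\geqslant10/3$ the second term is less than $1$. The tangent at $2$ and the bound $r\leqslant4e^{(r-4)/4}$ show that the first term is at most $4e^{0.115(4-r)}/0.87<4.97$. $\square$

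\medskip
For $3\leqslant p<4$ we dominate the characteristic function of a two-valued r.v. by a mixture of powers of the single function
$$
\chi(t):=\max\{|\cos t|,\,2/5\}.
$$

\begin{lemma}\label{Ltwo}
Let $X$ be as in $(\ref{two})$ and put $\nu:=3-2\theta$. Let $N$ equal $\nu$ with probability $\theta/\nu$, and $0$ otherwise. Then $\ell^2\E N=\E X^2$, and
\begin{gather}
|\E e^{itX}|\leqslant\E\chi(\ell t)^N,\qquad t\in\mathbb R,\label{P1}\\
\E(b+\ell^2N)^{p/2}\leqslant\E(b+X^2)^{p/2},\qquad b\geqslant0,\quad3\leqslant p<4.\label{P2}
\end{gather}
\end{lemma}

{\bf Proof.} The equality is immediate. Put $z:=\chi(\ell t)$; we may assume $z<1$. By (\ref{two}), inequality (\ref{P1}) follows from $\sqrt{1-\theta(1-z^2)}\leqslant1-\theta(1-z^\nu)/\nu$. With $\epsilon:=1-\theta$, this reads
$$
\frac{1+\sqrt{z^2+\epsilon(1-z^2)}}{1-z^2}\leqslant\frac{1+2\epsilon}{1-z^{1+2\epsilon}}.
$$
The two sides agree at $\epsilon=0$. The left one is concave in $\epsilon$, and the right one is convex because $x/(1-e^{-x})$ is convex. So it suffices to compare the derivatives at zero, that is, to check that
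$$
\frac{4z(1-z+z\ln z)}{(1-z)^2}\geqslant1.
$$
Let $w:=1-z\leqslant0.6$. Then $1-z+z\ln z=\sum_{k\geqslant2}w^k/(k(k-1))$, so the fraction is at least
$$
(1-w)\Bigl(2+\frac{2w}3+\frac{w^2}3\Bigr)=2-\frac{4w+w^2+w^3}3\geqslant1.008.
$$

In (\ref{P2}) we may assume that $\sigma=1$ and $y:=(1-\theta)/\theta>0$. The r.v. $\ell^2N$ has mean $1$, variance $3y$, and the values $0$ and $1+3y$. The r.v. $X^2$ has mean $1$, variance $4y$, and the values $1/R$ and $R>1$, where $R+1/R=2+4y$. In terms of second divided differences of $\Phi(x):=(b+x)^{p/2}$, the claim becomes
\begin{equation}\label{dd}
3\Phi[0,1,1+3y]\leqslant4\Phi[1/R,1,R].
\end{equation}
Recall that $2\Phi[x_1,x_2,x_3]$ is the mean of $\Phi''(\sum\lambda_kx_k)$ over the simplex of weights $\lambda_k$. For $3<p<4$ the function $x^{p/2-2}$ is a positive multiple of $\int_0^\infty(v+x)^{-1/2}v^{(p-5)/2}dv$. It is therefore enough to prove (\ref{dd}) for $p=3$ and all $b\geqslant0$.

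For $p=3$ the function $\Phi''$ is convex and decreasing. Hence the divided difference is a symmetric, convex and decreasing function of its nodes, and
$$
\Phi[0,1,1+3y]\leqslant\Phi[-b,1,1+3y],\qquad\Phi[1/R,1,R]\geqslant\Phi[1,1,1+4y].
$$
Put $x:=y/(1+b)$ and $w:=\sqrt{1+4x}$. Evaluating these two bounds and cancelling the factor $(1+b)^{-1/2}$, we are left with
$$
\frac3{1+\sqrt{1+3x}}\leqslant\frac{2(1+2w)}{(1+w)^2}.
$$
By concavity $\sqrt{1+3x}\geqslant(1+3w)/4$, so the left-hand side is at most $12/(5+3w)$. Finally, $(1+2w)(5+3w)-6(1+w)^2=w-1\geqslant0$. $\square$

\begin{lemma}\label{Lint}
For $s\geqslant1$ and $3\leqslant p<4$,
$$
\int_0^\infty\bigl(e^{-st^2/2}-\chi(t)^s\bigr)\frac{dt}{t^{p+1}}\geqslant0.
$$
\end{lemma}

{\bf Proof.} Let $t_0:=\sqrt{2\ln(5/2)}=1.3537\ldots$ On $[0,\pi/2]$ we have $\cos t\leqslant\exp(-t^2/2-t^4/12)$. So the integrand is nonnegative for $t<t_0$ and nonpositive for $t>t_0$. Multiplication by $(t_0/t)^{p-3}$ therefore does not decrease it, and it suffices to consider $p=3$.

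For $t\leqslant s^{-1/2}$ we have $\chi(t)=\cos t$ and $st^4/12\leqslant1/12$. The positive part of the integral is thus at least
$$
\frac{23}{24}\cdot\frac s{12}\int_0^{s^{-1/2}}e^{-st^2/2}dt\geqslant\frac{23}{288}\cdot\frac56>0.066.
$$
On $[t_0,1.98]$ we have $\chi=2/5$, and so
$$
\chi^s-e^{-st^2/2}\leqslant\tfrac12s(2/5)^s(t^2-t_0^2)\leqslant0.201(t^2-t_0^2).
$$
Beyond $1.98$ we use $\chi\leqslant1$. The negative part is then at most
$$
0.201\Bigl(\frac2{3t_0}-\frac1{1.98}+\frac{t_0^2}{3\cdot1.98^3}\Bigr)+\frac1{3\cdot1.98^3}<0.057.\quad\square
$$

\medskip
{\bf Proof of Theorem \ref{Tmain}.} Since $B_p\geqslant\gamma_p$, we have to show that $\E|S|^p\leqslant\gamma_p\E Q^{p/2}$. By Lemma \ref{Lred} the summands may be assumed two-valued. Both sides are then continuous in $p$, so the even integers may be excluded.

For $4<p<6$ and $8<p<10$, apply Theorem \ref{Tf} to $tX_1,\ldots,tX_n$ and integrate according to (\ref{rep}). For $6<p<8$, apply Lemmas \ref{Lcrit} and \ref{Lpow} with $f(x)=|x|^p$ and $r=p-4$.

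Now let $3\leqslant p<4$. Take independent $N_1,\ldots,N_n$ as in Lemma \ref{Ltwo} and put $Q':=\sum\ell_j^2N_j$. Fix values of the $N_j$ with $Q'>0$. For the indices with $N_j>0$ set $w_j:=\ell_j^2N_j/Q'$ and $s_j:=Q'/\ell_j^2$. Then $\sum w_j=1$ and $s_j\geqslant N_j\geqslant1$. The inequality between the geometric and arithmetic means gives
$$
\prod_j\chi(\ell_jt)^{N_j}\leqslant\sum_jw_j\chi(\ell_jt)^{s_j}.
$$
Since $s_j\ell_j^2=Q'$, Lemma \ref{Lint} and (\ref{rep}) imply that
\begin{multline*}
\kappa_p\int_0^\infty\Bigl(\prod_j\chi(\ell_jt)^{N_j}-1+\frac{Q't^2}2\Bigr)\frac{dt}{t^{p+1}}\\
\leqslant\kappa_p\int_0^\infty\Bigl(e^{-Q't^2/2}-1+\frac{Q't^2}2\Bigr)\frac{dt}{t^{p+1}}=\gamma_p(Q')^{p/2}.
\end{multline*}
This is also true when $Q'=0$. Average over the finitely many values of $(N_1,\ldots,N_n)$. As $\E Q'=\E S^2$, relations (\ref{P1}) and (\ref{rep}) give $\E|S|^p\leqslant\gamma_p\E(Q')^{p/2}$. Finally, (\ref{P2}) allows us to replace the terms $\ell_j^2N_j$ by $X_j^2$ one at a time, whence $\E(Q')^{p/2}\leqslant\E Q^{p/2}$. $\square$

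\medskip
{\bf Proof of Corollary \ref{C}.} By projection and monotone convergence we may assume that the space is finite-dimensional. Let $G$ be a standard Gaussian vector in it. Apply Theorem \ref{Tmain} conditionally on $G$, and then Minkowski's inequality in $L_{p/2}$ conditionally on the summands. We get
$$
\gamma_p\E\|S\|^p=\E|\langle G,S\rangle|^p\leqslant\gamma_p\E\Bigl(\sum_j\langle G,X_j\rangle^2\Bigr)^{p/2}
\leqslant\gamma_p^2\E\Bigl(\sum_j\|X_j\|^2\Bigr)^{p/2}.
$$
The inequalities (\ref{weak}) now follow from those of Minkowski and H\"older. For symmetric signs multiplied by a fixed unit vector, all three right-hand sides equal $\gamma_pn^{p/2}$, while $n^{-p/2}\E\|S\|^p\to\gamma_p$. $\square$

\medskip
{\bf Proof of Theorem \ref{Tsharp}.} Apply Theorem \ref{Tid} to $f(x)=|x|^p$. For fixed $t$ and $s$, the sums $S_{12}(t)$ and $\widehat S_1(s)$ converge in distribution to $Z$. Their moments of every order are bounded uniformly in $n,t,s$. Hence the limit in question equals
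$$
\frac{(\E\xi^3)^2}{72}\E f^{(6)}(Z)-\frac{\E\xi^4}{12}\E f^{(4)}(Z).
$$
Here $\E f^{(4)}(Z)=p(p-2)\gamma_p$ and $\E f^{(6)}(Z)=p(p-2)(p-4)\gamma_p$. A standardized two-valued r.v. satisfies $\xi^2=1+\xi\E\xi^3$, so that $\E\xi^4=1+(\E\xi^3)^2$. This proves the formula.

The third moment of such a r.v. can be arbitrarily large. If $p>10$, choose it so that $(\E\xi^3)^2>6/(p-10)$. Then $\E|S|^p>\gamma_p\E Q^{p/2}$ for all large $n$. $\square$

\begin{thebibliography}{99}

\bibitem{vB} B.~von Bahr, On the convergence of moments in the central limit theorem, {\it Ann. Math. Statist.} {\bf 36} (1965), 808--818.

\bibitem{Bu} D.~L.~Burkholder, Sharp inequalities for martingales and stochastic integrals, {\it Ast\'erisque} {\bf 157--158} (1988), 75--94.

\bibitem{Ea} M.~L.~Eaton, A note on symmetric Bernoulli random variables, {\it Ann. Math. Statist.} {\bf 41} (1970), 1223--1226.

\bibitem{Fe} D.~Ferger, Optimal constants in the Marcinkiewicz--Zygmund inequalities, {\it Statist. Probab. Lett.} {\bf 84} (2014), 96--101.

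\bibitem{GR} L.~Goldstein, G.~Reinert, Stein's method and the zero bias transformation with application to simple random sampling, {\it Ann. Appl. Probab.} {\bf 7} (1997), 935--952.

\bibitem{Ha} U.~Haagerup, The best constants in the Khintchine inequality, {\it Studia Math.} {\bf 70} (1981), 231--283.

\bibitem{Ho} W.~Hoeffding, The extrema of the expected value of a function of independent random variables, {\it Ann. Math. Statist.} {\bf 26} (1955), 268--275.

\bibitem{MZ} J.~Marcinkiewicz, A.~Zygmund, Sur les fonctions ind\'ependantes, {\it Fund. Math.} {\bf 29} (1937), 60--90.

\bibitem{Pi} I.~Pinelis, Exact Rosenthal-type bounds, {\it Ann. Probab.} {\bf 43} (2015), 2511--2544.

\bibitem{RL} Y.-F.~Ren, H.-Y.~Liang, On the best constant in Marcinkiewicz--Zygmund inequality, {\it Statist. Probab. Lett.} {\bf 53} (2001), 227--233.

\bibitem{Ri} E.~Rio, Moment inequalities for sums of dependent random variables under projective conditions, {\it J. Theoret. Probab.} {\bf 22} (2009), 146--163.

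\bibitem{T} I.~Tyurin, New estimates of the convergence rate in the Lyapunov theorem, arXiv:0912.0726 (2009).

\bibitem{Wh} P.~Whittle, Bounds for the moments of linear and quadratic forms in independent variables, {\it Theory Probab. Appl.} {\bf 5} (1960), 302--305.

\end{thebibliography}

\end{document}
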